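# On the Absence of Wandering Intervals and the Finiteness of Ergodic Components for Typical Interval Maps with Discontinuities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monotone families of piecewise increasing interval maps with negative Schwarzian derivative and any finite number of critical discontinuities, of arbitrary one-sided orders. We show that almost every map in such a family has no wandering intervals and satisfies real bounds. Outside the basins of its sinks it has only finitely many ergodic components, and so it has only finitely many physical measures.

## 1. Introduction

Palis conjectured [Pa] that the behavior of a typical dynamical system is described by finitely many attractors, each with its own statistics. For smooth non-flat maps of the interval, the finiteness part of this picture rests on two theorems. There are no wandering intervals [Gu, MMS], and outside the basins of the periodic attractors Lebesgue measure has finitely many ergodic components [BL, Ly1, SV]. Both depend on the approximate symmetry of the map around each critical point. Even for a single turning point, this hypothesis was removed from the first theorem only recently, by Olivares-Vinales and Shen [OS].

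Flows with contracting Lorenz singularities lead to maps with no such symmetry. Their critical points are also discontinuities, and the two sides of each have unrelated futures. Brandão, Palis and Pinheiro [BPP1, BPP2] proved that these maps have finitely many attractors. Their argument goes around both theorems above. As they point out, the existence of wandering intervals is an open question in this setting, and such intervals prevent a decomposition into ergodic components.

Neither theorem can hold for all maps, since gap maps with irrational rotation number have wandering intervals (see [BPP1, Section 4]). For one critical discontinuity, Martens–de Melo [MM] and St. Pierre [StP] conjectured that gap maps are the only source of such intervals. Berry–Mestel [BM] proved this for maps of bounded nonlinearity. Real bounds can also fail, as shown by Martens–Winckler [MW2].

The known positive results impose conditions on the critical orbits. Examples are the exponential growth of derivatives on Rovella's positive measure set of parameters [Ro], the summability conditions of Araújo–Luzzatto–Viana [ALV] and Cui–Ding [CD], and the special renormalization types of Martens–Winckler [MW1]. Results for almost every parameter are known in related classes, such as critical circle homeomorphisms [Sw] and piecewise contractions [NPR].

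Here we prove that both theorems hold with total probability when the branches preserve orientation. The number of discontinuities is arbitrary, and nothing is assumed about the critical orbits or the combinatorics. This gives the finiteness of physical measures predicted by Palis. We do not prove their existence; see the comments at the end of Section 5.

### 1.1. Statement of the main results

Let $\mathcal C\subset[0,1]$ be a finite set containing $0$ and $1$, and put $d(x)=\operatorname{dist}(x,\mathcal C)$. The components of $[0,1]\setminus\mathcal C$ are the *branches*. A branch $(c,c')$ has two *sides*, $c_+$ and $c'_-$. We write $A\lesssim B$ if $A\le CB$ for a positive constant $C$, and $A\asymp B$ if also $B\lesssim A$.

A family $f_t:[0,1]\setminus\mathcal C\to(0,1)$, with $t$ in an open interval, is a *monotone family* if the following conditions hold, locally uniformly in $t$.

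1. Each $f_t$ is $C^3$ with $f_t'>0$. Near each side $k=c_\pm$ we have $f_t'(x)\asymp|x-c|^{\ell_k-1}$, for some $\ell_k>1$.
2. The Schwarzian derivative satisfies $-Sf_t(x)\gtrsim d(x)^{-2}$.
3. The functions $f_t(x)$ and $f_t'(x)$ are $C^1$ in $(t,x)$, with $\partial_tf_t\asymp1$ and $|\partial_t\log f_t'|\lesssim1$.

Condition 2 holds if $Sf_t<0$ and, near each side, $f_t=v\pm|\phi|^{\ell_k}$ with $\phi$ a $C^3$ diffeomorphism. The basic example is $f_t=f+t$, where $f$ satisfies conditions 1 and 2 and has relatively compact image in $(0,1)$.

A *sink* is a hyperbolic attracting periodic orbit, and $\mathbb B(f)$ is the union of the basins of the sinks. A *wandering interval* is an open interval whose iterates avoid $\mathcal C$, are pairwise disjoint and do not tend to a periodic or one-sided periodic orbit.

**Theorem A.** *In every monotone family, $f_t$ has no wandering intervals for Lebesgue almost every $t$.*

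A set $X$ is *invariant* if $f^{-1}(X)=X$. An *ergodic component* is an invariant set of positive Lebesgue measure that cannot be split into two such sets. A probability is *physical* if it is the limit of $\frac1n\sum_{j<n}\delta_{f^j(x)}$ for a positive measure set of points $x$.

**Theorem B.** *In every monotone family, for almost every $t$, the set $[0,1]\setminus\mathbb B(f_t)$ is a finite union of ergodic components, up to measure zero. In particular, $f_t$ has only finitely many physical measures.*

Theorem B follows from bounds on first entry maps. We write $B(x,r)=(x-r,x+r)$.

**Theorem C.** *In every monotone family, for almost every $t$, there are $\chi>0$ and arbitrarily small neighborhoods $\bigcup_{c\in\mathcal C}B(c,b_c)$ of $\mathcal C$ with the following property. If $y\notin\mathbb B(f_t)$ first enters the neighborhood at time $n$, with $f_t^n(y)\in B(c,b_c)$, then $f_t^n$ maps an interval around $y$ diffeomorphically onto $B(f_t^n(y),\chi b_c)$.*

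We take $0$ and $1$ to be critical only for convenience. Suppose instead that the family is smooth up to these points, with positive derivative, and maps $[0,1]$ into its interior. Prolong the two extreme branches slightly. On the new pieces, add to $(f_t')^{-1/2}$ a convex function that is flat at the old endpoint and has a simple pole at the new one. The result is a monotone family which sends the new pieces into $[0,1]$. So Theorems A and B also hold for the original family.

### 1.2. An outline of the paper

The image of a branch of $f^n$ is bounded by points of critical orbits, which we call *ends*. They are the endpoints of the levels of the Hofbauer tower [Ho]. Section 2 collects estimates on ends and on changes of parameter. The latter are in the spirit of Tsujii [Ts].

In Section 3 we prove the Gap Lemma. It says that ends can crowd together only because of an almost parabolic cascade, and we show that such cascades affect few scales of a typical parameter.

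Section 4 contains the substitute for symmetry. If the critical orbits approach $c$ from the left, a small change of parameter pushes one of them to the right of $c$. If the right side is far behind in scale, this orbit then copies the orbit of $c_+$ for many scales, and that can happen only rarely. We turn this into a proof of Theorem A by passing to a stationary limit of magnifications of the parameter, an idea borrowed from Furstenberg [Fu].

Section 5 proves Theorems C and B. Three distortion lemmas are proved in the Appendix.

## 2. Notation, setting and preliminary facts

The *itinerary* of a point is the sequence of branches that it visits. The itinerary of a side is the corresponding one-sided limit. In the lexicographic order, itineraries are nondecreasing in both $x$ and $t$. For a side $k=c_\pm$, put $v_k=f_t(c_\pm)$ and $\xi_n^k=f_t^n(v_k)$.

We discard the countably many parameters for which some $\xi_n^k$ lies in $\mathcal C$. We also discard those with a neutral periodic orbit. These form a null set by Sard's theorem, since $f_t^p(x)=x$ defines $t$ locally as a $C^1$ function of $x$. For the remaining parameters, a side with periodic itinerary is attracted to a sink. By Singer's theorem [MS] every sink attracts a side, so there are finitely many sinks.

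By a countable covering, it suffices to consider an arbitrary positive measure set $Z$ of remaining parameters of the following kind. It is relatively compact in the interior of a compact parameter interval $T$. The same sides are *attracted* to sinks for all $t\in Z$, and these sides are attracted, uniformly, for all $t\in T$. Thus their orbits stay at a definite distance from the complement of $\mathbb B(f_t)$, and derivatives along them decay exponentially. We call the other sides *free*.

Unless stated otherwise, constants depend only on the family and on these choices. We often omit $t$.

### Radii and speeds

Let $y_j=f^j(y)$. Let $H_n=H_n(y)$ be the image under $f^n$ of the interval of points that share the first $n$ symbols of the itinerary of $y$. By convention $H_0=\mathbb R$. Writing $H_n=(h_-,h_+)$, put
$$D_n=Df^n(y),\qquad Q_n=\sum_{j=0}^n\frac1{D_j},\qquad P_n=D_nQ_n,\qquad d_n=d(y_n),$$
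$$R_n=\Big(\frac1{y_n-h_-}+\frac1{h_+-y_n}\Big)^{-1},\qquad r_n=\frac{R_n}{D_n},\qquad \tau_n=\frac{R_n}{P_n}=\frac{r_n}{Q_n}.$$
If $q=y_n$ is a point of a given orbit, we also write $D(q),P(q),R(q),\tau(q)$. Note that $\partial_t\xi_n^k\asymp P(\xi_n^k)$.

We use negative Schwarzian derivative in the following form (see [MS]).

**Koebe Principle.** *If $g$ is an inverse branch of an iterate of $f$ on an interval $H$, then $(g')^{-1/2}$ is concave on $H$. Moreover, $g$ does not increase hyperbolic distances, and it has bounded distortion on subsets of $H$ of bounded hyperbolic diameter.*

Here $1/R_n$ is the density of the hyperbolic metric of $H_n$ at $y_n$.

**Lemma 1.** *We have $r_{n+1}\asymp\min\{r_n,d_n/D_n\}$. For $n\ge1$, we have $r_n-r_{n+1}\gtrsim r_n\min\{1,R_n/d_n\}^2$.*

**Lemma 2.** *There is $\alpha_0>0$ with the following property. Let $|t'-t|\le\alpha_0\tau_n$ and $|y'-y|\lesssim|t'-t|$. Then the $f_{t'}$-orbit of $y'$ has the same first $n$ symbols as the $f_t$-orbit of $y$, and*
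$$D_j'\asymp D_j\ \ (j\le n),\qquad R_n'\gtrsim R_n,\qquad |y_n'-y_n|\lesssim|t'-t|P_n.$$

**Lemma 3.** *Fix a word of $m$ branches. Let $H(t)$ be the corresponding image of $f_t^m$, and let $P(t,z)$ be the value of $P_m$ for the orbit that follows this word and ends at $z\in H(t)$. Suppose that $[z,z+b]\subset H(t)$ and that $P(t,\cdot)\le A$ on this interval. If $t'>t$ and $z\in H(t')$, then*
$$P(t',z)\le A\exp\big(C|t'-t|A/b\big).$$
*The same holds for $t'<t$, with $[z-b,z]$ in place of $[z,z+b]$.*

The *resolution* of an infinite orbit at the parameter scale $\sigma>0$ is
$$\rho(\sigma)=\min_{n\ge0}\max\{r_{n+1},\sigma Q_n\}.$$
The minimum exists because $r_n$ decreases, $Q_n$ increases and $Q_n/r_n\ge\sum_{j=1}^n1/R_j\ge n$. Directly from the definition, for all $n$ and $\sigma$,
$$\rho(\sigma)\ge\min\{r_n,\sigma Q_n\},\qquad \rho(r_{n+1}/Q_n)=r_{n+1},\qquad \rho(\sigma)\le\rho(2\sigma)\le2\rho(\sigma).\tag{1}$$
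Let $n(\sigma)$ be the first $n$ with $\sigma Q_n\ge\rho(\sigma)$. Then $r_{n(\sigma)}\ge\rho(\sigma)$. We denote the resolution of the orbit of $v_k$ by $\rho_k$.

### Ends

Fix $q=y_n$. For $0\le m\le n$, let $H^{(m)},D^{(m)},P^{(m)}$ be the values of $H_m,D_m,P_m$ at $y_{n-m}$. Put $\delta_m=\operatorname{dist}(q,\partial H^{(m)})$, so that $\infty=\delta_0\ge\delta_1\ge\dots\ge\delta_n\asymp R_n$.

Suppose that $\delta_{m+1}<\delta_m$, and put $p=n-m-1$. The endpoint of $H^{(m+1)}$ nearest to $q$ is then $e=\xi_m^k$, where $k$ is a side of the branch containing $y_p$. Moreover $H_m(v_k)=H^{(m)}$. We call $e$ an *end* of $q$, of *age* $m$, *born* at time $p$ from the side $k$. It lies to the left of $q$ if $k=c_+$, and to the right if $k=c_-$. Its *offset* is $x=|y_{p+1}-v_k|$, and
$$x\asymp|y_p-c|^{\ell_k},\qquad x\gtrsim d_pf'(y_p),\qquad R_p/d_p\gtrsim R_{p+1}/x.\tag{2}$$

Given $b>\delta_n$, we call $e$ a *$b$-end* if $\delta_m\ge b$ and $\delta_{m+1}\le2b$. Its *gap*, and its *weight* at scale $\sigma$, are
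$$\varepsilon=\min\Big\{1,\frac{\delta_m-\delta_{m+1}}b\Big\},\qquad \varphi=\frac{\sigma P^{(m)}}b=\frac{\sigma D_n(Q_n-Q_p)}b.$$
The gaps of the $b$-ends add up to at least $1$. Since $H^{(m)}\supset B(q,|q-e|+\varepsilon b)$, the concavity in the Koebe Principle gives
$$\varepsilon^2\lesssim\frac{D(e)}{D^{(m)}},\ \frac{P(e)}{P^{(m)}}\le4,\qquad R(e)\ge\frac{\varepsilon b}2,\qquad x\lesssim\frac b{\varepsilon D^{(m)}}.\tag{3}$$
Together with the first inequality in (1), this yields
$$\rho_k(\sigma)\gtrsim\varepsilon^2\min\{1,\varphi\}\,\frac b{D^{(m)}}\gtrsim\varepsilon^3\min\{1,\varphi\}\,x.\tag{4}$$

### Density of scales

For $E\subset Z\times\mathbb N$, put
$$\operatorname{dens}E=\limsup_{U\to\infty}\frac1U\sum_{u\le U}\operatorname{Leb}\{t:(t,u)\in E\}.$$
The integer $u$ stands for the scale $2^{-u}$. Fubini's theorem, Markov's inequality and the Lebesgue density theorem give the following.

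**Averaging Principle.** *Fix $\lambda,\eta>0$ and $v\in\mathbb Z$. Consider the pairs $(t,u)\in Z\times\mathbb N$ for which more than a fraction $\eta$ of the parameters $t'\in B(t,\lambda2^{-u})$ satisfy $t'\notin Z$ or $(t',u+v)\in E$. They form a set of density at most $\eta^{-1}\operatorname{dens}E$.*

## 3. Cascades and the gap lemma

We shall use the theorem of Fine and Wilf [FW]: a word with periods $p$ and $p'$ and length at least $p+p'$ has period $\gcd(p,p')$.

Let $t\in Z$ and let $k=c_\pm$ be a free side. Put $x_0=c$ and $x_j=\xi_{j-1}^k$ for $j\ge1$. Suppose that the itinerary of $k$ begins with $w^N$, where $w$ is a primitive word of length $p$. The points $x_j$ with $j\le Np$ in a fixed class modulo $p$ then form a strictly monotone sequence. Put $s_j=|x_{j+p}-x_j|$.

For an integer $\gamma\ge1$, we say that the time $j$ is *$\gamma$-flat* if
$$\gamma p\le j\le(N-\gamma-1)p\qquad\text{and}\qquad \tfrac12\le s_{j+ip}/s_j\le2\ \text{ for }|i|\le\gamma.$$
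Its *scale* is $\varsigma_j=s_j/P(x_j)$. Let $\gamma^*(t,\sigma)\in[0,\infty]$ be the supremum of those $\gamma$ for which some free side has a $\gamma$-flat time with $|\log(\varsigma_j/\sigma)|\le(\log\gamma)^2$.

**Lemma 4.** $\operatorname{dens}\{(t,u):\gamma^*(t,2^{-u})>K\}\to0$ *as* $K\to\infty$.

*Proof.* Consider a free side $k=c_+$; the case $c_-$ is symmetric. For $w$ primitive of length $p$ and $h\ge2$, let $I_{w,h}\subset T$ be the set of parameters for which the itinerary of $k$ begins with $w^{2^h}$ and is larger than $w^\infty$. By monotonicity these sets are nested intervals, and the nonempty ones have a common left endpoint $t_w$.

By the theorem of Fine and Wilf, the intervals $I_{w,h}$ with $p2^h$ in a given dyadic range are disjoint. So
$$\sum_{2^V\le p2^h<2^{V+1}}|I_{w,h}|\le|T|\qquad\text{for every }V.\tag{5}$$

Let $j_1\le j_2$ be $\gamma$-flat times for $w$ at the parameter $t$, with $\gamma$ large. Pull back the steps around $x_{j_2+5p}$ and apply the Koebe Principle. For $j_1-p\le j\le j'\le j_2+5p$ and $|i|\le\gamma/4$, we get
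$$s_{j+ip}\asymp s_j,\qquad Df^{j'-j}(x_j)\asymp s_{j'}/s_j.\tag{6}$$
Let $j_1\le j\le j_2$ and put $Y_j=\sum_{i=1}^p1/s_{j+i}$. By (6), the orbit starting at $x_j$ has $\tau_{5p}\gtrsim\gamma/Y_j$. Lemma 2 therefore applies for $|t'-t|\le\alpha\gamma/Y_j$, with $\alpha$ a small constant. On this range $x_j$ keeps its first $5p$ symbols, and $\partial_{t'}f_{t'}^p(x_j)\asymp s_jY_j$. We draw three conclusions.

First, $x_j$ has period $p$ at some parameter $t''$ with $0<t-t''\lesssim1/Y_j$. At $t''$ the itinerary of $k$ is at most $w^\infty$. Hence
$$t-t_w\lesssim1/Y_j.\tag{7}$$

Second, for $t\le t'\le t+\alpha\gamma/Y_j$ some point has an itinerary beginning with $w^4$, and so $t'\in I_{w,2}$. Hence
$$|I_{w,2}|\gtrsim\gamma/Y_j,\qquad \theta:=(t-t_w)/|I_{w,2}|\lesssim1/\gamma.\tag{8}$$

Third, let $t'=t+\alpha\sqrt\gamma\,(t-t_w)$. By (6) and (7), $f_{t'}^p(x_j)\le x_{j+\lfloor\sqrt\gamma\rfloor p}$ for all $j\in[j_1,j_2]$. Put $G=(j_2-j_1)/p$. By monotonicity, the $f_{t'}$-orbit of $k$ repeats $w$ at least $G/\sqrt\gamma-1$ times. Hence
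$$t-t_w\lesssim|I_{w,h}|/\sqrt\gamma\qquad\text{whenever }4\le2^h\le G/\sqrt\gamma-1.\tag{9}$$

By (6) we also have
$$\frac1{\varsigma_j}\asymp\frac1{\varsigma_{j_1}}+\sum_{j_1<i\le j}\frac1{s_i},\qquad \frac1{\varsigma_{j_1}}\gtrsim Y_{j_1}\ge p.$$
In particular $p+j_2-j_1\lesssim1/\varsigma_{j_2}$. By (7) and (8), the scales $\varsigma_j$ with $j\in[j_1,j_2]$ differ from one another by a factor $\lesssim(G+1)/\theta$.

By (5) and the Borel–Cantelli lemma, almost every $t$ satisfies $\theta\ge(\log p)^{-2}$ for all but finitely many words. Each exceptional word has finitely many flat times, so it affects finitely many scales and can be ignored. For the other words, a $\gamma$-flat time has $\gamma\lesssim(\log p)^2$ and $p\lesssim1/\varsigma_j$. If it counts in $\gamma^*(t,2^{-u})$ for some $u\le U$, and $U$ is large, it follows that $\varsigma_j\ge2^{-2U}$.

Now take $\gamma=K$. Let $j_1$ and $j_2$ be the first and last $K$-flat times for $w$ whose scale is at least $2^{-2U}$. The number of $u\le U$ at which $w$ causes $\gamma^*>K$ is
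$$\lesssim\log(G+1)+\log^2(1/\theta).$$
By (8) and (9), this is at most a constant times
$$\log^2(1/\theta)\,\mathbf 1_{\{\theta\le C/K\}}+\#\big\{h:\ p2^h\le C2^{2U},\ 0\le t-t_w\le C|I_{w,h}|/\sqrt K\big\}.$$
Integrating in $t$ and summing over $w$ by means of (5), we obtain a total $\lesssim U/\sqrt K$. ∎

**Lemma 5 (Gap Lemma).** *For every $K$ there is $\varepsilon_0>0$ with the following property. Let $t\in Z$ and $\gamma^*(t,\sigma)\le K$. Let $q=y_n$ be a point of any orbit, and let $b>\delta_n$. If all $b$-ends of $q$ have gap less than $\varepsilon_0$, then at least two of them satisfy $\varphi\notin[\varepsilon^3,\varepsilon^{-3}]$.*

*Proof.* Suppose that the conclusion fails. The gaps add up to at least $1$. So, for $\varepsilon_0$ small, there is a dyadic $\eta\le\varepsilon_0$ such that at least $\eta^{-0.98}$ ends have gap in $[\eta,2\eta)$. Any two of them are at distance at least $\eta b$.

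Keep those born from the most frequent side $k$. Discard the youngest, and the possible one with $\varphi\notin[\varepsilon^3,\varepsilon^{-3}]$. By (3), the remaining ends satisfy
$$\eta b/2\le R(e)\le2b,\qquad \eta^5\lesssim\sigma P(e)/b\lesssim\eta^{-3}.$$
Thus we can select $M\ge\eta^{-0.9}$ ends $e_i=\xi_{m_i}^k$, with $m_1<\dots<m_M$, on which each of $R$ and $\tau$ varies by a factor at most $2$. The side $k$ is free, since along an attracted orbit $\tau_m$ is halved in bounded time.

Since $r$ decreases, $Q$ increases and $\tau=r/Q$, each of $r$, $Q$ and $D=R/r$ takes comparable values at the times $m_i$. The point $e_i$ lies between $e_1$ and $q$, and $H^{(m_1)}$ extends beyond $q$ by at least $|q-e_1|$. By concavity, along the orbit of $v_k$,
$$\sum_{j=m_i-m_1}^{m_i}\frac{D_{m_i}}{D_j}\ge\frac{P_{m_1}}4,\qquad\text{and so}\qquad \sum_{j=m_i-m_1}^{m_i}\frac1{D_j}\gtrsim Q_{m_M}.$$
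Hence only boundedly many of the intervals $[m_i-m_1,m_i]$ can be pairwise disjoint. It follows that $M'\gtrsim M$ of the ages lie in an interval of length $m_1$. We keep only these ends.

Let $W_i$ be the first $m_i+1$ symbols of the itinerary of $k$. They are also the last $m_i+1$ symbols of the orbit leading to $q$. So every $W_i$ is both a prefix and a suffix of the longest one, $W$. The differences $|W|-|W_i|$ are therefore periods of $W$, and they are at most $|W|/2$. By the theorem of Fine and Wilf, they are multiples of the least period $p$ of $W$. Thus the points $e_i=x_{m_i+1}$ belong to one of the monotone sequences considered above.

In the middle third of these points there is one, $x_j$, with $s_j\lesssim b/M'$. Its distance to the outermost ones is $\gtrsim M'\eta b$. So the inverse branch $g$ of $f^p$ with $g(x_{j+p})=x_j$ is defined, and has no fixed point, on $B(x_j,\Gamma s_j)$, where
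$$\Gamma\asymp(M')^2\eta\gtrsim\eta^{-0.8}.$$
On $B(x_j,2\sqrt\Gamma s_j)$ the distortion of $g$ is $1+O(\Gamma^{-1/2})$. As $g$ moves $x_{j+p}$ by $s_j$ and has no fixed point, we must have $g'=1+O(\Gamma^{-1/2})$ there. Therefore $j$ is $\gamma$-flat with $\gamma=\lfloor\eta^{-1/3}\rfloor$.

Finally, $H_{j-1}(v_k)$ does not extend beyond $x_{j-p}$, so $\eta b/2\le R(x_j)\le s_{j-p}\lesssim b$. This gives $|\log(\varsigma_j/\sigma)|\lesssim\log(1/\eta)$. For $\varepsilon_0$ small we obtain $\gamma^*(t,\sigma)\ge\gamma>K$, a contradiction. ∎

We may decrease $\varepsilon_0$ whenever convenient. Put $\kappa(K)=\varepsilon_0^3$.

**Corollary 6.** *Let $t\in Z$, $\gamma^*(t,\sigma)\le K$ and $q=y_n$.*

*(a) If $b>\delta_n$ and $b\ge\sigma P(q)$, then some $b$-end of $q$ has $\varphi\le\varepsilon^3/\kappa(K)$.*

*(b) There is a point $e$, equal to $q$ or to one of its ends, such that*
$$|e-q|\le2\sigma P(q),\qquad P(e)\le4P(q),\qquad \tau(e)\gtrsim\kappa(K)\sigma.$$

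*Proof.* In (a) all weights are at most $1$. Take an end with $\varepsilon\ge\varepsilon_0$ if there is one, and apply Lemma 5 otherwise.

For (b), put $b=\sigma P(q)$. If $\delta_n\ge b$, take $e=q$. Otherwise take the end given by (a). By (3), it has $R(e)\ge\varepsilon b/2\ge\kappa(K)\sigma P^{(m)}/2\ge\kappa(K)\sigma P(e)/8$. ∎

## 4. Proof of the absence of wandering intervals

The *marked orbits* are the critical orbits $(\xi_n^k)$ and possibly one more orbit, $\xi_n=f_t^{n+1}(y)$. Here $y$ is independent of $t$, and for all $t\in Z$ its orbit avoids $\mathcal C$ and $\mathbb B(f_t)$. We call this extra orbit free as well. We write $\xi_n^i$ and $\rho_i$ for the points and the resolution of the marked orbit $i$. For $c\in\mathcal C$, put
$$a_c(t,\sigma)=\inf\{|q-c|+\sigma P(q):\ q\text{ is a point of a marked orbit}\}.$$
This measures the closest approach to $c$ that is stable at the scale $\sigma$. Clearly $a_c(\sigma)\le a_c(2\sigma)\le2a_c(\sigma)$. The *lag* of a free side $k=c_\pm$ is
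$$\mathcal L_k(t,\sigma)=\log_2\frac{\rho_k(t,\sigma)}{a_c(t,\sigma)^{\ell_k}}.$$

**Lemma 7.** *There are $\alpha_1,C_1>0$ such that the following hold for $t,t'\in Z$.*

*(a) If $|t'-t|\le\alpha_1\sigma$, then $\rho_k(t',\sigma)\gtrsim\rho_k(t,\sigma)$.*

*(b) If $\gamma^*(t',\sigma)\le K$ and $|t'-t|\le\alpha_1\kappa(K)\sigma$, then $a_c(t,\sigma)\le C_1a_c(t',\sigma)$.*

*Proof.* (a) Let $n=n(\sigma)$ at the parameter $t$. If $n=0$, then $\rho_k(t,\sigma)=\sigma\le\rho_k(t',\sigma)$. Otherwise $\sigma Q_{n-1}<r_n$, so $\sigma<\tau_{n-1}$ and $\sigma P_{n-1}\lesssim d_{n-1}$. By Lemma 2, $d_{n-1}$ and $D_0,\dots,D_n$ change by bounded factors, and $R_{n-1}$ decreases at most by a bounded factor. By Lemma 1, at $t'$ both $r_n$ and $\sigma Q_n$ are $\gtrsim\rho_k(t,\sigma)$. Now use (1).

(b) Apply Corollary 6(b) at $t'$ to a point that nearly realizes $a_c(t',\sigma)$. Then use Lemma 2 to continue the resulting point to $t$. ∎

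The next proposition says that the marked orbits rarely make progress towards $c$ while one side of $c$ has a large lag.

**Proposition 8.** *Let $k=c_\pm$ be a free side and let $\Gamma(L)\to\infty$. Let $A_M$ be the set of $(t,u)\in Z\times\mathbb N$ such that, with $\sigma=2^{-u}$,*
$$\mathcal L_k(t,\sigma)>M,\qquad a_c(t,2^L\sigma)>\Gamma(L)\,a_c(t,\sigma)\ \text{ for }1\le L\le M.$$
*Then $\operatorname{dens}A_M\to0$ as $M\to\infty$.*

*Proof.* Say $k=c_+$, and suppose that $\operatorname{dens}A_M\ge\delta>0$ for all $M$. All constants below are chosen independently of $M$, which is taken large at the end. Let $(t,u)\in A_M$ and $a=a_c(t,\sigma)$.

*Step 1. A marked orbit passes to the right of $c$ with bounded speed.* Choose a marked point $q=\xi_n^i$ with $|q-c|+\sigma P(q)\le2a$. Let $B=B(c,5a)$, and let $m\le n$ be maximal with $H^{(m)}\supset B$. If $m=n$, put $e=q$. Otherwise let $e$ be an endpoint of $H^{(m+1)}$ lying in $B$.

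In both cases $e\in B$ is the $m$-th point of a marked orbit whose interval $H_m$ is $H^{(m)}$. By concavity, the function $P(t,\cdot)$ of Lemma 3 is $\lesssim a/\sigma$ on $B$.

Let $Y=[c+2a,c+3a]$. If $e\le c+5a/2$, increase the parameter until $e(t')$ reaches $c+3a$. Otherwise decrease it until $e(t')$ reaches $c+2a$. The itinerary of $e(t')$ does not change on the way. Indeed, in the first case its orbit stays between its position at $t$ and the backward $f_t$-orbit of $c+4a$ along the same word. The second case is symmetric.

Choose $K_1$ large, then $L_1$ large, and put $\lambda=\alpha_1\kappa(K_1)2^{L_1}$. Use Lemma 4 and the Averaging Principle to remove from $A_M$ a set of density at most $\delta/4$. We may then assume that seven eighths of the parameters $t'\in B(t,\lambda\sigma)$ lie in $Z$ and satisfy $\gamma^*(t',2^{L_1}\sigma)\le K_1$.

We claim that $e(t')$ reaches its destination with $|t'-t|\le\lambda\sigma$. Otherwise it stays in $B$ over a parameter interval of length $\lambda\sigma$, and $P(e(t'))\lesssim a/(\lambda\sigma)$ on half of that interval. At one of these parameters Lemma 7(b) applies, and gives
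$$a_c(t,2^{L_1}\sigma)\le C_1a_c(t',2^{L_1}\sigma)\lesssim a/\kappa(K_1).$$
This is impossible when $\Gamma(L_1)$ is large.

From now on, constants may depend on $K_1$ and $L_1$. By Lemma 3, $\sigma P(e(t'))\le C_2a$ while $e(t')\in Y$. Since $e(t')$ traverses at least half of $Y$, this happens on an interval $J\subset B(t,\lambda\sigma)$ with $|J|\gtrsim\sigma$.

*Step 2. We find such a passage with definite Koebe space.* Fix $v$ with $2^{1-v}C_2\le1$. Choose $K_2$ large, and then $L_2$ such that $\lambda\le\alpha_1\kappa(K_2)2^{L_2}$ and $\Gamma(L_2)\ge10C_1$. Remove another set of density at most $\delta/4$. We may then assume that half of the parameters $t'\in J$ lie in $Z$ and satisfy
$$\gamma^*(t',2^{-v}\sigma)\le K_2,\qquad \gamma^*(t',2^{L_2}\sigma)\le K_2.$$
This order of choices is allowed because the bound in the Averaging Principle does not depend on the shift of scale. Constants may now also depend on $K_2$ and $L_2$.

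Fix such a $t'$. Corollary 6(b), at the scale $2^{-v}\sigma$, gives a marked point $e'\in[c+a,c+4a]$ with $\tau(e')\gtrsim\sigma$ and $P(e')\lesssim a/\sigma$. By Lemma 7(b),
$$4a+2^{L_2}\sigma P(e')\ge a_c(t',2^{L_2}\sigma)\ge10a.$$
So $P(e')\asymp a/\sigma$ and $R(e')\gtrsim a$. Change notation so that $e'=\xi_n^i$. By Lemma 1,
$$R_n\gtrsim d_n,\qquad r_{n+1}/Q_n\asymp\sigma.\tag{10}$$

*Step 3. The resolution of this orbit then stays comparable for many scales.* Let $s=2^{-M/2}\sigma$ and $x=|\xi_{n+1}^i-v_k|\asymp a^{\ell_k}$. By Lemma 7(a) at the scale $\lambda\sigma/\alpha_1$, and by (1),
$$\rho_k(t',s)\gtrsim2^{-M/2}\rho_k(t,\sigma)\gtrsim2^{M/2}x.$$
Let $m_0$ be the time $n(s)$ for the orbit of $v_k$. The iterates up to time $m_0$ have bounded distortion on $B(v_k,3x)$, and $R_{n+1}\le x$. Hence, for the orbit $i$,
$$r_{n+1+m_0}\gtrsim r_{n+1},\qquad sQ_{n+1+m_0}\gtrsim\rho_k(t',s)/D_{n+1}\ge r_{n+1}.$$
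By (1),
$$\rho_i(t',2^{-M/2}\sigma)\gtrsim r_{n+1}.\tag{11}$$

*Step 4. Counting.* Let $E_M$ be the set of $(t',u)$ for which some marked orbit has a time $n$ satisfying (10) and (11). Fix $t'$ and the orbit. Suppose that $u$ and $u'\in[u,u+M/4]$ both occur, with times $n$ and $n'$. By (1), (10) and (11),
$$r_{n+1}\gtrsim r_{n'+1}=\rho_i(r_{n'+1}/Q_{n'})\ge\rho_i(2^{-u-M/2})\gtrsim r_{n+1}.$$
By Lemma 1 and (10), $r$ drops by a definite factor at each such time $n'$. So there are boundedly many such times, and by (10) each serves boundedly many $u'$. Hence $\operatorname{dens}E_M\lesssim1/M$.

On the other hand, for a set of $(t,u)$ of density at least $\delta/2$, the set $E_M$ occupies a definite fraction of $B(t,\lambda2^{-u})\times\{u\}$. For large $M$ this contradicts the Averaging Principle. ∎

### The stationary limit

To each $(t,u)$ we associate a sequence $\omega(t,u)$ indexed by $v\in\mathbb Z$. Its $v$-th entry lists the following quantities at $\sigma=2^{-u-v}$, for all free orbits $i$, all $c\in\mathcal C$ and all free sides $k$:
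$$\Delta\rho_i=\log_2\frac{\rho_i(\sigma)}{\rho_i(\sigma/2)},\qquad \Delta a_c=\log_2\frac{a_c(\sigma)}{a_c(\sigma/2)},\qquad \mathcal L_k(\sigma),\qquad \gamma^*(\sigma).$$
The first two lie in $[0,1]$, and we allow infinite values for the last two. So the space of sequences is compact.

Choose $(t,u)$ uniformly in $Z\times\{1,\dots,U\}$. Let $\mu$ be a weak accumulation point of the laws of $\omega(t,u)$ as $U\to\infty$. It is invariant under the shift. By Lemma 4 and Poincaré recurrence, $\mu$-almost every sequence has the following properties.

- There is $K$ such that $\gamma^*<K$ for infinitely many $v>0$.
- Each $\rho_i$ is either constant or decreases by an unbounded factor as $v\to+\infty$. In the first case we say that the orbit $i$ is *stalled*.
- Each $a_c$ is either constant or increases by an unbounded factor as $v\to-\infty$.

Also, if $\mathcal L_k=+\infty$ at one index, then this holds at every index.

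**Lemma 9.** *Almost surely, every free side with $\mathcal L_k=+\infty$ is stalled.*

*Proof.* First, $a_c$ is almost surely constant on $\{\mathcal L_k=+\infty\}$. Otherwise Egorov's theorem gives a function $\Gamma$ for which the open conditions defining $A_M$ hold, for all $M$, on a fixed set of positive $\mu$-measure. This contradicts Proposition 8.

Next, the increment $(\mathcal L_k(\sigma/2)-M)^+-(\mathcal L_k(\sigma)-M)^+$ extends to a bounded continuous function of the sequence. It equals $\ell_k\Delta a_c-\Delta\rho_k$ where $\mathcal L_k=+\infty$. Its sum over $1\le u\le U$ telescopes and is bounded below, so its $\mu$-integral is nonnegative. Letting $M\to\infty$, we get
$$\int_{\{\mathcal L_k=+\infty\}}\Delta\rho_k\,d\mu\le\ell_k\int_{\{\mathcal L_k=+\infty\}}\Delta a_c\,d\mu=0.\qquad∎$$

**Proposition 10.** *Almost surely, no free orbit is stalled, and $\mathcal L_k<+\infty$ for every free side $k$.*

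*Proof.* By Lemma 9 it suffices to prove the first assertion. Take $\omega\in\operatorname{supp}\mu$ with all the almost sure properties above, and suppose that some free orbit is stalled. Choose $(t_\nu,u_\nu)$ with $u_\nu\to\infty$ and $\omega(t_\nu,u_\nu)\to\omega$.

In this proof a *scale* means $2^{-u_\nu-v}$ with $v$ fixed. All statements are for large $\nu$, along a subsequence if necessary. Implicit constants may depend on $K$. For a stalled orbit $j$ there is a number $\bar\rho_j=\bar\rho_j(\nu)$ such that $\rho_j(\sigma)=(1+o(1))\bar\rho_j$ at every scale.

*Step 1. A stalled orbit follows a critical orbit.* Let $\Lambda\ge8$ be a power of $2$, and let $\sigma$ be a scale with $\gamma^*(\Lambda\sigma)\le K$. We work along the stalled orbit $j$. Let $n=n(\sigma)$, and let $n_0$ be the first time with $Q_{n_0}\ge Q_n/2$.

For $n_0\le i\le n$ we have $4\sigma Q_i>\rho_j(4\sigma)$. By (1), $\rho_j(\sigma)\le r_i\le\rho_j(4\sigma)$, that is, $r_i=(1+o(1))\bar\rho_j$. So Corollary 6(a) applies to $\xi_i^j$ at the scale $\Lambda\sigma$, with $b=\Lambda\sigma Q_nD_i$. It gives an end, born at a time $p<i$, with
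$$\varphi=(Q_i-Q_p)/Q_n\lesssim\varepsilon^3.$$
By (2) and (3),
$$R_p/d_p\gtrsim\varepsilon\bar\rho_j/(\Lambda\sigma Q_n).\tag{12}$$

Start with $i=n$. As long as $p\ge n_0$, repeat the construction with $i=p$. If any repetition occurs, then $n_0<n$, so $\sigma Q_n\le2\sigma Q_{n-1}\lesssim\bar\rho_j$. By (12) and Lemma 1, each end with $p\ge n_0$ then has $\varphi\lesssim\Lambda^2\log(r_p/r_{p+1})$. These weights add up to $o(1)$.

Thus the last end has $\varphi\ge1/2-o(1)$, and hence $\varepsilon\gtrsim1$. Denote it by $e=\xi_m^k$, its birth time by $p=p_j$, and put $z_j=\xi_{p+1}^j$. Let $\beta=b/D^{(m)}=\Lambda\sigma Q_nD_{p+1}$. By (3) and (4),
$$|z_j-v_k|\lesssim\beta,\qquad \Lambda\bar\rho_jD_{p+1}^j\lesssim\beta\asymp\Lambda\sigma Q_m^k\lesssim\rho_k(\Lambda\sigma).\tag{13}$$
Here superscripts indicate the orbit. Moreover, $e$ and $f^m(z_j)$ are at bounded hyperbolic distance in $H_m(v_k)$ when $m\ge1$.

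The side $k$ is free. Otherwise $P(e)\lesssim1$, so $b\lesssim\Lambda\sigma\to0$, and the orbit $j$ would enter $\mathbb B(f_t)$.

*Step 2. This critical orbit is also stalled.* We claim that there is a scale $\sigma_0$ such that, whenever $\sigma\le\sigma_0$,
$$\sigma_0Q_{p_j}^j\lesssim\bar\rho_j.\tag{14}$$
Suppose first that $\sigma Q_{n(\sigma)}/\bar\rho_j$ is bounded at each scale. By (12) and Lemma 1, $r_p/r_{p+1}$ stays away from $1$ as $\nu\to\infty$. So $r_p>\rho_j(\sigma_0)$ for any scale $\sigma_0$, and (1) gives (14).

Otherwise, choose $\sigma_0$ with $\sigma_0Q_{n(\sigma_0)}/\bar\rho_j\to\infty$. Then $n(\sigma)=n(\sigma_0)$ for all smaller scales, and (14) follows from $p<n$. This proves the claim. We can use the same $\sigma_0$ for all stalled orbits.

Since $\bar\rho_j\lesssim r_{p+1}\lesssim d_p/D_p$, inequality (14) gives $\sigma_0P_p\lesssim d_p$. Write $k=c_\pm$. By (2) and (13),
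$$a_c(\sigma_0)^{\ell_k}\lesssim|\xi_p^j-c|^{\ell_k}\lesssim\rho_k(\Lambda\sigma).$$
If $k$ is not stalled, then $\mathcal L_k<+\infty$ by Lemma 9, and $\rho_k$ decreases by an unbounded factor. The last inequality then fails once the scale $\Lambda\sigma$ is small enough. So, for such scales, $k$ is stalled. We denote it by $j^*$.

*Step 3. We obtain a sink.* Fix $\Lambda$ large. Then fix $\sigma$ as in Step 2, with $\Lambda\sigma/\sigma_0$ small and $\gamma^*(\Lambda\sigma)\le K$. Let $j$ be stalled and $k=j^*$. Let $g_k$ be the branch of $f^{p_k+1}$ at $v_k$, so that $g_k(v_k)=z_k$.

We claim that $g_k(z_j)$ is defined and lies at bounded hyperbolic distance from $z_k$ in $H_{p_k+1}(v_k)$. If $m>p_k$, this follows from Step 1, since inverse branches do not increase hyperbolic distances. If $m\le p_k$, it follows from (13) and (14), which give
$$|z_j-v_k|\lesssim\Lambda\sigma Q_{p_k}^k\lesssim(\Lambda\sigma/\sigma_0)\,r_{p_k+1}^k.$$

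Let $B_j$ be the closed interval of radius $\alpha\bar\rho_{j^*}$ around $z_j$, where $\alpha$ is small and independent of $\Lambda$. By (13), the convex hull of $B_j$ and $v_k$ has length $\lesssim\bar\rho_k$. By the claim and the Koebe Principle, $g_k$ is a diffeomorphism on this hull. By (13) for the orbit $k$, it satisfies there
$$g_k'\asymp D_{p_k+1}^k\lesssim\frac{\bar\rho_{k^*}}{\Lambda\bar\rho_k}.$$
For large $\Lambda$ we conclude that $g_k(B_j)\subset B_k$.

The map $j\mapsto j^*$ acts on a finite set, so it has a cycle. Along this cycle, the composition of the maps $g_k$ sends some $B_j$ into itself with derivative less than $1$. Hence $z_j$ is attracted to a sink. This is impossible, as $j$ is free. ∎

**Proof of Theorem A.** Suppose that the theorem fails. Then some interval $J$ with rational endpoints is wandering for a positive measure set of parameters. Fix such a parameter. For $y\in f(J)$, put
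$$\Phi_u(y)=\sum_{j\ge0}\frac{D_j}{\max\{d_j,2^{-u}\}}.$$
The iterates of $J$ are disjoint, so
$$\int_{f(J)}\Phi_u\le\int_0^1\frac{dx}{\max\{d(x),2^{-u}\}}\lesssim u.$$
By the Borel–Cantelli lemma, almost every $y\in f(J)$ satisfies $\Phi_u(y)\le u^3$ for all large $u$.

We claim that the orbit of such a point has $\rho(2^{-u})>\alpha u^{-3}$, for a small constant $\alpha$. Otherwise there is $n$ with $r_{n+1}\le\alpha u^{-3}$ and $2^{-u}Q_n\le\alpha u^{-3}$. For $j\le n$ we then have $2^uD_j>u^3\ge\Phi_u(y)$, which forces $d_j>2^{-u}$. Hence $\sum_{j\le n}D_j/d_j\le u^3$.

Since $|f''/f'|\lesssim1/d$ (see the Appendix), the usual induction shows that $f^{n+1}$ has bounded distortion on an interval of radius $\asymp u^{-3}$ around $y$. So $r_{n+1}\gtrsim u^{-3}$, a contradiction for small $\alpha$.

By Fubini's theorem, there are a point of $J$ and a positive measure set $Z$ of parameters for which the image of this point satisfies the claim. Take its orbit as the extra marked orbit. Then $\log\rho(2^{-u})=o(u)$ on $Z$, so $\int\Delta\rho\,d\mu=0$. This orbit is therefore almost surely stalled, contradicting Proposition 10. ∎

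## 5. Real bounds and ergodic components

From now on the only marked orbits are the critical ones. We first show that an orbit which stays away from $\mathcal C$, as measured by the resolutions, is insensitive to the parameter.

**Lemma 11.** *For every $K$ there is $\Lambda$ with the following property. Let $t\in Z$, let $\sigma$ be small with $\gamma^*(t,\sigma)\le K$, and let $y\notin\mathbb B(f_t)$. Suppose that $|y_{p+1}-v_k|\ge\Lambda\rho_k(\sigma)$ whenever $p<n$ and $k$ is a free side of the branch of $y_p$. Then*
$$\sigma(Q_n-Q_p)\le d_p/D_p\qquad\text{for }0\le p<n.\tag{15}$$
*Consequently, every $b$-end of $y_n$ has $\varphi\lesssim1/\varepsilon$.*

*Proof.* For an end born at time $p$, inequalities (15), (2) and (3) give
$$\varphi\le\frac{d_pD_n}{D_pb}\lesssim\frac{xD^{(m)}}b\lesssim\frac1\varepsilon.$$

We prove (15) by induction on $n$. For $p\ge1$ it follows from the induction hypothesis applied to the orbit of $y_p$. So only $p=0$ needs proof.

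Fix a small $\eta>0$. Let $1\le i\le n$ and $b=2\operatorname{dist}(y_i,\partial H_i)\asymp R_i$. We claim that $y_i$ has a $b$-end with $\varphi\le\eta\varepsilon^2$. Choose $\varepsilon_1\le\min\{\varepsilon_0,\eta\}$ small.

Suppose first that all gaps are less than $\varepsilon_1$. At most one end is born at time $0$. So the Gap Lemma gives an end born at a time $p\ge1$ with $\varphi\notin[\varepsilon^3,\varepsilon^{-3}]$. By induction it has $\varphi\lesssim1/\varepsilon$. Hence $\varphi<\varepsilon^3\le\eta\varepsilon^2$.

Suppose now that some end has $\varepsilon\ge\varepsilon_1$. If its side is free, (4) gives $\min\{1,\varphi\}\lesssim1/(\Lambda\varepsilon_1^3)$, and we take $\Lambda$ large. If its side is attracted, then $b\gtrsim1$ and $P(e)\lesssim1$. By (3) we get $\varphi\lesssim\sigma/\varepsilon_1^2$, and we take $\sigma$ small. This proves the claim.

For the end just found, $\sigma(Q_i-Q_p)\lesssim\eta\varepsilon^2r_i$. By (2) and (3),
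$$\varepsilon\lesssim r_iD_{p+1}/x\lesssim R_p/d_p.$$
So Lemma 1 gives $\varepsilon^2r_i\lesssim r_p-r_{p+1}$ if $p\ge1$. If $p=0$, we simply have $\varepsilon^2r_i\le r_1$.

Start with $i=n$, replace $i$ by $p$ until $p=0$, and add these estimates. We get
$$\sigma(Q_n-Q_0)\lesssim\eta r_1\lesssim\eta d_0.$$
For small $\eta$ this is (15). ∎

**Proof of Theorem C.** Let $\vartheta(K)\le1/2$ be a small number, to be specified below. By Proposition 10, there are $K$ and $L$ for which the following open conditions have positive $\mu$-measure:
$$\gamma^*(2^{-L}\sigma)<K,\qquad \mathcal L_k(\sigma)<K,\qquad \rho_k(2^{-L}\sigma)<\vartheta(K)\rho_k(\sigma)\quad\text{for all free }k.$$
So a positive measure set of $t\in Z$ satisfies them for infinitely many $\sigma=2^{-u}$. Since $Z$ can be replaced by any subset of positive measure, almost every $t$ does so, for some $K$ and $L$. In particular, $\rho_k(\sigma)\to0$ for every free side $k$.

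Fix such $t$ and $\sigma$, and put $\sigma'=2^{-L}\sigma$. If $c$ has no free side, put $b_c=\sigma$. For small $\sigma$, all points of $[0,1]\cap B(c,b_c)$ other than $c$ are then attracted to sinks. Moreover, $a_c(\sigma)\gtrsim1$: no critical orbit accumulates on $c$. If $c$ has a free side, put
$$b_c=2^{-K-3}\max\{\rho_k(\sigma)^{1/\ell_k}:\ k\text{ is a free side of }c\}.$$
In both cases $b_c\le a_c(\sigma)/8$ for small $\sigma$, and $b_c\to0$ with $\sigma$.

Let $k=c_\pm$ be free, and let $z$ be a point of its branch outside $B(c,b_c)$. Then
$$|f(z)-v_k|\gtrsim2^{-(K+3)\ell_k}\rho_k(\sigma).$$
We choose $\vartheta(K)$ so that this implies $|f(z)-v_k|\ge\Lambda\rho_k(\sigma')$, with $\Lambda$ as in Lemma 11.

Let $y\notin\mathbb B(f_t)$ first enter the neighborhood at $y_n\in B(c,b_c)$. Suppose that $\delta_n<b:=\chi b_c$. By Lemma 11, all $b$-ends of $y_n$ have $\varphi\lesssim1/\varepsilon$ at the scale $\sigma'$. By the Gap Lemma, one of them, $e$, has $\varepsilon\ge\varepsilon_0$ or $\varphi<\varepsilon^3$. In either case $\sigma'P(e)\lesssim b/\varepsilon_0$. Therefore
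$$8b_c\le a_c(\sigma)\le|e-c|+\sigma P(e)\le b_c+2b+C2^Lb/\varepsilon_0.$$
This is false for $\chi=\chi(K,L)$ small. So $H_n(y)\supset B(y_n,\chi b_c)$. ∎

**Proof of Theorem B.** Take a parameter that was not discarded in Section 2 and for which Theorems A and C hold. We use two standard facts; see [MS] and, for maps with discontinuities, [BPP1].

- By the Homterval Lemma, an open interval whose iterates avoid $\mathcal C$ is either wandering or contained in $\mathbb B(f)$ up to countably many points.
- By Mañé's theorem [Ma], almost every orbit outside $\mathbb B(f)$ accumulates on $\mathcal C$.

The number $r_n$ is at most the distance from $y$ to the boundary of its branch of $f^n$. So the first fact and Theorem A give $r_n\to0$ for almost every $y\notin\mathbb B(f)$.

Let $X_1,\dots,X_N$ be disjoint invariant sets of positive measure outside $\mathbb B(f)$. In each $X_i$ choose a density point whose orbit avoids $\mathcal C$, accumulates on $\mathcal C$ and has $r_n\to0$. Let $q_i\in B(c_i,b_{c_i})$ be its first entry to a neighborhood given by Theorem C.

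As the neighborhood shrinks, the entry times tend to infinity. The interval $B(q_i,\chi b_{c_i}/2)$ is then the image, with bounded distortion, of a shrinking interval around the density point. So the density of $X_i$ in it tends to $1$.

It follows that eventually $|q_i-q_j|\ge\chi b_c/2$ whenever $i\ne j$ and $c_i=c_j=c$. Hence
$$N\le(4/\chi+1)\,\#\mathcal C.$$
A partition of $[0,1]\setminus\mathbb B(f)$ into the largest possible number of invariant sets of positive measure consists of ergodic components.

Finally, the basin of a physical measure is invariant. So it contains the basin of a sink or, up to measure zero, an ergodic component. There are finitely many of each. ∎

### Further comments

On each ergodic component, the $\omega$-limit set and the set of accumulation points of the empirical measures are constant almost everywhere. Thus a typical map has finitely many statistical behaviors, and not only finitely many attractors.

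We have not shown that the empirical measures converge. One expects almost every map to be regular or stochastic, as Lyubich proved for the quadratic family [Ly2]. Proposition 10 excludes $\mathcal L_k=+\infty$, and the missing step appears to be the exclusion of finite lags.

Monotonicity in the parameter is used in Lemmas 3 and 4 and in Proposition 8. The argument therefore does not cover branches that reverse orientation.

## 6. Appendix

The function $(f')^{-1/2}$ is convex, and it varies by a bounded factor on each interval $B(x,d(x)/2)$. Hence $|f''/f'|\lesssim1/d$.

**Proof of Lemma 1.** Let $H'$ be the component of $H_n\setminus\mathcal C$ containing $y_n$. Let $1/R'$ be its hyperbolic density at $y_n$. Then $R'\le R_n$ and $R'\asymp\min\{R_n,d_n\}$. We have $R_{n+1}\le f'(y_n)R'$ by negative Schwarzian derivative. We have $R_{n+1}\gtrsim f'(y_n)R'$ by bounded distortion on $B(y_n,R'/2)$. This proves the first assertion.

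The ratio $R_{n+1}/f'(y_n)$ is unchanged when $f$ is post-composed with a Möbius map. So we may assume that $\psi=(f')^{-1/2}$ satisfies $\psi(y_n)=1$ and $\psi'(y_n)=0$. From $\psi''=-\frac12(Sf)\psi$ and condition 2, we get
$$\psi(x)-1\gtrsim\min\{1,|x-y_n|/d_n\}^2.$$
Integrate $\psi^{-2}$ over the two components of $H'\setminus\{y_n\}$. Each is shortened by a relative amount $\gtrsim(R'/d_n)^2$. This proves the second assertion. ∎

**Proof of Lemma 2.** The case $n=0$ is trivial. For $j\le n$, let $h_j$ be the branch of $f_t^{n-j}$ at $y_j$, and put $\Delta_j=h_j'(y_j)$. Then $\sum_j\Delta_j=P_n$. On $h_j^{-1}(B(y_n,R_n/2))$, the Koebe Principle gives $h_j'\asymp\Delta_j$ and $|h_j''/h_j'|\lesssim\Delta_j/R_n$. This interval has length at most $1$, so $1\lesssim\Delta_j/R_n$.

Consider $h_{j+1}\circ f_{t'}\circ h_j^{-1}$ on $B(y_n,R_n/4)$. It moves points by $O(|t'-t|\Delta_{j+1})$, and the logarithm of its derivative is $O(|t'-t|\Delta_{j+1}/R_n)$. Summed over $j$, these errors are $O(|t'-t|P_n)=O(\alpha_0R_n)$ and $O(\alpha_0)$. Also $|h_0(y')-y_n|\lesssim|t'-t|\Delta_0$.

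So, for small $\alpha_0$, all the partial compositions are defined on $B(y_n,R_n/8)$, with derivative close to $1$. All the assertions follow. ∎

**Proof of Lemma 3.** For $s\in[t,t']$, let $y_j(s)$, $0\le j\le m$, be the $f_s$-orbit that follows the given word and ends at $z$. It exists by monotonicity, and it lies between $y_j(t')$ and $y_j(t)$. Put $\Delta_i(s)=Df_s^{m-i}(y_i(s))$.

Let $\hat y_j$ be the corresponding $f_t$-orbit ending at $z+b$, and put $l_j=\hat y_j-y_j(t)\le1$. By concavity, each summand of $P(t,\cdot)$ on $[z,z+b]$ is at most $4$ times its value at the midpoint. Hence $\sum_j1/l_j\le4A/b$.

Let $g_{ij}$ be the inverse branch of $f_s^{j-i}$ from time $j$ to time $i$. By monotonicity it is defined on $[y_j(s),\hat y_j]$. Concavity of $(g_{ij}')^{-1/2}$ then gives $g_{ij}''/g_{ij}'\le2/l_j$ at $y_j(s)$. Varying the parameter in one step of the orbit at a time, and using $\partial_sf_s>0$, we obtain
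$$\frac d{ds}\log\Delta_i=\sum_{j=i+1}^m\Big(\partial_s\log f_s'(y_{j-1})+\partial_sf_s(y_{j-1})\,\frac{g_{ij}''}{g_{ij}'}(y_j)\Big)\le C\sum_j\frac1{l_j}\le\frac{4CA}b.$$
It remains to integrate in $s$ and to sum over $i$. ∎
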